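# Vanishing heat conductivity in 1D models with static random scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat conduction is analyzed rigorously in the one-dimensional (1D) model of Zhou and Iwamoto, where free particles move among gates that open and close periodically. Frozen disorder of the gates was expected to produce Fourier's law. It is proved that this expectation fails. For any nonzero disorder in the positions, any disorder in the phases, and every particle speed outside a discrete set, the conductivity of $N$ gates is almost surely positive but tends to zero faster than every power of $1/\ln N$. The cause is a self-similarity of the scattering problem near certain periodic orbits. The result extends to Poisson-distributed gates between Maxwellian baths and to billiard channels with randomly spaced baffles.

## I. Introduction

Which properties of a deterministic dynamics lead to Fourier's law is a long-standing question of statistical physics [1]. Channels filled with noninteracting particles are its simplest testing ground. Simulations show normal conduction in the chaotic Lorentz channel [2]. Li, Wang and Hu [3] also found it in polygonal channels with zero Lyapunov exponents, provided the scatterers are disordered. This suggested that static disorder can take the place of chaos.

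Zhou and Iwamoto [4] gave this idea a general form, using a chain of periodically switching gates. They argued that random scatterers destroy the phase correlation between the two ends, and that conduction is then normal. Their simulations supported this for disorder that changes in time. For the static random system (SRS) they measured a current $J\sim N^{-1.19}$ with random phases, reported similar behavior with random positions, and suggested that the deviation from $1/N$ is a finite-size effect.

Later rigorous work concerns different situations. Fick's law has been derived from quenched disorder in a high-dimensional lattice gas [5], and normal transport has been established in a hierarchical mirror model [6]. For periodic polygonal billiards, diffusion exponents [7], non-ergodicity [8] and exact scattering maps [9] are known. To our knowledge, the conductivity of the SRS has remained undetermined.

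In this paper we prove that it is zero as soon as the positions are random, apart from a discrete set of speeds. The current through a chain is bounded by the current through any of its segments. We show that near special parameter values a segment transmits at most a small factor $s$ times the transmission of a shorter segment with new parameters. Making $s$ small costs a probability of order $s$ only, and the shorter segment can be tuned in the same way. Each repetition gains a logarithm.

Two earlier ideas enter the argument. Rare insulating regions were used to prove vanishing conductivity in interacting disordered chains [10,11]. There the regions grow with the system and insulate by localization, whereas ours have fixed length. Our scaling step is a transport version of the Dehn twisting of slits on translation surfaces [12,13]. The condition under which it works was suggested by results on twists along homologous cylinders [14]. None of these results is needed in the proof.

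## II. Theory

### A. Model and Scattering Map

Particles of unit mass and speed $v$ move among gates at $x_1<\dots<x_N$. Gate $k$ transmits when its local phase $\phi=t-\delta_k \pmod 1$ lies in $[0,1/2)$, and reflects otherwise. The SRS of Ref. [4] is

$$
\delta_k=c\,\xi'_k,\qquad x_k=k-\tfrac12+d\,(\xi_k-\tfrac12), \tag{1}
$$

where $0\le c,d\le1$ and all $\xi_k,\xi_k'$ are independent and uniform on $[0,1]$.

The interval between gates $k$ and $k+1$ is *cell* $k$. It carries two directed *bonds* $e=(k,\pm)$. A flight along $e$ advances the local phase by

$$
\theta_{k,\pm}=\tau_k\pm(\delta_k-\delta_{k+1}),\qquad \tau_k=(x_{k+1}-x_k)/v. \tag{2}
$$

The argument applies to more general scatterers. Divide the phase circle into $q$ *channels* $[i/q,(i+1)/q)$, $i\in\mathbb Z_q$. We allow any scatterer that permutes the $2q$ pairs (direction, channel), preserves the position inside the channel, and transmits at least one channel. Such a description remains valid when $q$ is replaced by a multiple. The gate is an example with $q=2$. All scatterers of a chain are identical.

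A *block* consists of $n$ consecutive cells and their $n+1$ scatterers, and is specified by its vector $\theta$ of advances. We call $\theta$ symmetric if $\theta_{k,+}=\theta_{k,-}$ for all $k$. We fix one of two parameter spaces throughout: $V_n=\mathbb R^n$, the symmetric vectors (used for $c=0$), or $V_n=\mathbb R^{2n}$, all vectors (used for $c>0$).

The transmission $T(\theta)$ is the measure of the phases with which a particle entering from the left finally leaves on the right. It has period one in every advance. The dynamics is invertible and preserves phase measure, so the transmission from the right is the same.

Following particles from one cross section to another gives a map that is an isometry on each of countably many pieces. Such a map preserves measure whenever it is injective. As a first consequence,

$$
T(\text{chain})\le T(\text{any block contained in it}). \tag{3}
$$

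Indeed, assign to each transmitted particle its last entry into the block from the left before its first exit from the block on the right. This entry phase is transmitted by the isolated block. The assignment is injective because the entry determines the whole past.

If all advances are multiples of $1/q$, whole channels move together. The dynamics then reduces to an injective map $F$ on *lattice flights* $(e,i)$, where $i$ is the channel at departure. A block with rational advances and $T=0$ will be called a *wall*. No particle crosses a wall in either direction.

### B. Heat Baths

Write $T(N;v)$ for the transmission of the first $N$ gates. The baths have temperatures $\Theta_1\ne\Theta_2$. They inject particles uniformly in time, at rates $\rho_1,\rho_2$ and with speed distributions $P_1,P_2$. The heat current is

$$
J=\frac12\int_0^\infty v^2\,[\rho_1P_1(v)-\rho_2P_2(v)]\,T(N;v)\,dv ,
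\tag{4}
$$

and the conductivity is $\kappa_N=NJ/(\Theta_1-\Theta_2)$.

Unless stated otherwise we use the baths of Ref. [4]. They have $P_i(v)=\delta(v-\sqrt{\Theta_i})$ and $\rho_1=1$, with $\rho_2$ chosen to cancel the particle current. Then

$$
\kappa_N=\tfrac12\,N\,T(N;v),\qquad v=\sqrt{\Theta_1}. \tag{5}
$$

### C. Resonators and Scaling

Consider a block $\theta^0$ whose advances are multiples of $1/q$, with a distinguished run $C$ of consecutive cells, the *core*. We call it a *resonator* if

1. every lattice flight in $C$ lies on a periodic orbit of $F$;
2. for each bond $e$, all these orbits traverse $e$ the same number $m_e$ of times per period.

Let $T_C(\theta)$ be the transmission of the core alone.

**Lemma 1.** *Let $\theta^0$ be a resonator, let all $\beta_e>0$, and let $j$ be a positive integer such that*

$$
s=1-qj\sum_e m_e\beta_e>0 . \tag{6}
$$

*Then*

$$
T(\theta^0+\beta)\le s\;T_C(\theta^0+\beta/s). \tag{7}
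$$

*Proof.* Give bond $e$ an auxiliary length $\beta_e$, and attach a semi-infinite incoming and outgoing bond at each end of the block. Let $X$ be the set of triples $(e,i,z)$, where $z$ is a position along $e$, with measure $dz$. The flow $\Psi^t$ increases $z$ at unit speed and applies $F$ at the end of each bond. The map $G$ replaces $i$ by $i+1$.

For $h>0$, let the *$h$-motion* be the flow $\Psi$, interrupted by $G$ at time intervals $h$. Let $y\in[0,h)$ be the time since the last interruption, and put

$$
\phi=(i+y/h)/q \pmod 1 .
$$

Along a bond, $\phi$ increases continuously at rate $1/(qh)$. At the end of bond $e$ it advances by $\theta^0_e$, and the scatterer acts. Hence the $h$-motion is exactly the dynamics of the block

$$
\theta^0+\beta/(qh),\qquad\text{with flux measure } dy=qh\,d\phi. \tag{8}
$$

We ignore the null set on which an interruption coincides with a collision.

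Split $X=X_L\cup X_C\cup X_R$ into the parts left of, inside, and right of the core. Each part is invariant under $G$. Observed just after the interruptions, the $h$-motion is the map $M_h=G\Psi^h$. Let $B_h$ be the set of $x\in X_L$ for which the first of $M_hx,M_h^2x,\dots$ lying outside $X_C$ exists and belongs to $X_R$.

Let $K$ be the union of the $\Psi$-orbits that meet $X_C$. All of them have period $\Lambda=\sum_e m_e\beta_e$. The two intervals

$$
h_1=1/q,\qquad h_2=s/q=h_1-j\Lambda
$$

therefore give $M_{h_1}=M_{h_2}$ on $K$. A $\Psi$-orbit starting in $X_L\setminus K$ stays in $X_L$, so $B_h\subset K$ for every $h$. The intermediate points in the definition of $B_h$ lie in $X_C\subset K$. It follows that $B_{h_1}=B_{h_2}$. Call this set $B$.

Every trajectory of the $h_1$-motion transmitted through the whole block contains a point of $B$, namely its last observed point in $X_L$ before its first observed point in $X_R$. Different entry phases give different points. By Eq. (8),

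$$
T(\theta^0+\beta)\le |B| .
$$

Each $x\in B$ starts a piece of $h_2$-trajectory that crosses the core. Assign to $x$ the entry that begins the first complete crossing. This is injective, because $x$ is the most recent observed point in $X_L$ before that entry. By Eq. (8),

$$
|B|\le qh_2\,T_C\big(\theta^0+\beta/(qh_2)\big).
$$

Since $qh_2=s$, Eq. (7) follows. ∎

### D. Construction of Resonators

To use Eq. (7) at weak disorder, we need resonators in arbitrarily small regions of parameter space. They can be built between any two walls.

**Lemma 2.** *Let $w$ be a wall and $u$ a symmetric block of $r$ cells. There are rational symmetric blocks $u'$ arbitrarily close to $u$ such that $(w,u',w)$ is a resonator with core $u'$.*

*Proof.* Start from a rational symmetric approximation of $u$. For any rational core, the walls confine the orbit of a core flight to a finite set. Since $F$ is injective, that orbit is periodic. We now adjust the core cells $k=1,\dots,r$ in turn.

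At step $k$, let $q$ be the current common denominator. Let $\Omega=\{\pm\}\times\mathbb Z_q$ be the set of lattice flights in cell $k$, and $R$ the first-return permutation of $\Omega$. Choose a large $Q$ with $R^Q=\mathrm{id}$, and add $1/(qQ)$ to both advances of cell $k$.

Label the refined channels by $Qi+y$, with $0\le y<Q$. Only a flight in cell $k$ changes $y$. It raises $y$ by one, with a carry into $i$ when $y=Q-1$. The new return map is therefore

$$
R'(\omega,y)=
\begin{cases}
(R\omega,\;y+1), & y<Q-1,\\
(RG\omega,\;0), & y=Q-1,
\end{cases}
$$

where $G(\pm,i)=(\pm,i+1)$. Consequently

$$
R'^{\,Q}(\omega,Q-1)=(R^QG\omega,\,Q-1)=(G\omega,\,Q-1). \tag{9}
$$

Every cycle of $R'$ meets $y=Q-1$, and $G$ has two cycles. So exactly two periodic orbits, $\Gamma_+$ and $\Gamma_-$, now visit cell $k$.

We next count their flights. Let $\gamma$ be an old orbit with $\ell_\gamma>0$ flights in cell $k$, and let $m_e(\gamma)$ be its bond counts. Successive passages through a cell have opposite directions, so $\ell_\gamma/2$ of these flights go each way.

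The $Q$ returns in Eq. (9) follow the same bonds as $Q$ old returns starting from $G\omega$. If $G\omega\in\gamma$, they run around $\gamma$ exactly $Q/\ell_\gamma$ times. Summing over the $q$ flights $\omega$ of one direction gives

$$
m_e(\Gamma_+)=m_e(\Gamma_-)=\frac Q2\sum_\gamma m_e(\gamma). \tag{10}
$$

The scatterer transmits some channel, so some $\gamma$ continues into cell $k+1$. By Eq. (10), both new orbits do.

We claim that after step $k$ all flights in cells $1,\dots,k$ lie on $\Gamma_\pm$. For $k=1$ this has just been shown. If it holds after step $k-1$, then every particle in cells $1,\dots,k-1$ eventually enters cell $k$. Its motion up to that entry does not involve the advances of cell $k$, so it still enters after step $k$. Its orbit is periodic and hence equals $\Gamma_+$ or $\Gamma_-$.

After step $r$ we have a resonator, by Eq. (10). All adjustments can be made arbitrarily small. ∎

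### E. Theoretical Results

Let $f_r(\varepsilon)$ be the volume of the set of $\theta$ in a unit cube of $V_r$ with $T(\theta)\le\varepsilon$. Below, $a$ denotes positive constants independent of $\varepsilon$ and $N$.

**Lemma 3.** *Let $\theta^0\in V_n$ be a resonator with $r$ core cells, and let $U\subset V_n$ be a neighborhood of it. There are $a,s_0>0$ such that, for all $\varepsilon>0$,*

$$
\operatorname{vol}\{\theta\in U:T(\theta)\le\varepsilon\}\ \ge\ a\int_0^{s_0}f_r(\varepsilon/s)\,ds . \tag{11}
$$

*Proof.* Let all components of $\beta^*$ equal $1/(qj\sum_e m_e)$, with $j$ so large that $\theta^0+\beta^*$ is interior to $U$. At this point $s=0$.

Some periodic orbit leaves the core, so $m_e>0$ for a bond outside it. We use $s$ in place of the corresponding coordinate of $\beta$. This is an invertible affine change of variables.

In the new variables, take a cube of side $\ell$ centered at $\beta^*$, small enough that $\beta>0$ and $\theta^0+\beta\in U$ on it. Fix $0<s<s_0=\ell/2$ and the other coordinates outside the core.

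The core part of $\theta^0+\beta/s$ then ranges over a cube of side $\ell/s$ and dimension $D=\dim V_r$. This cube contains at least $(\ell/2s)^D$ disjoint unit cubes. By periodicity, $T_C(\theta^0+\beta/s)\le\varepsilon/s$ on a set of core coordinates of volume at least $(\ell/2)^Df_r(\varepsilon/s)$. On that set Eq. (7) gives $T\le\varepsilon$. Integration over the remaining coordinates proves Eq. (11). ∎

Suppose now that the chosen parameter space contains a wall. By Lemma 2, resonators exist for every core length, and Eq. (11) can be iterated with $U$ inside a unit cube.

Since $f_1(x)=1$ for $x\ge1$, the first application gives $f_r(\varepsilon)\ge a\varepsilon$ for some $r$ and all small $\varepsilon$. If $f_r(x)\ge a\,x\ln^\nu(1/x)$ for small $x$, then

$$
\int_{\sqrt\varepsilon}^{s_0}f_r(\varepsilon/s)\,ds\ \ge\ a\,\varepsilon\Big(\tfrac12\ln\tfrac1\varepsilon\Big)^{\nu}\ln\frac{s_0}{\sqrt\varepsilon}.
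$$

Thus each application gains one logarithm. By induction, for every integer $\nu\ge0$ there is a core length $r_\nu$ such that, for every neighborhood $U$ of every resonator with that core length,

$$
\operatorname{vol}\{\theta\in U:T(\theta)\le\varepsilon\}\ \ge\ a\,\varepsilon\ln^\nu(1/\varepsilon)\quad\text{for small }\varepsilon. \tag{12}
$$

**Theorem 1.** *Consider a random chain in which disjoint groups of consecutive scatterers form independent blocks, with laws depending only on their lengths. Suppose there is a wall $w$ with the following property: for each $r$ there is a symmetric $u$ of $r$ cells such that, near $(w,u,w)\in V_n$, the law of a block dominates a positive multiple of the volume on $V_n$. Then for every $A>0$ and all large $N$, the transmission $T(N)$ of $N$ scatterers satisfies*

$$
\Pr\big[\,N\,T(N)>(\ln N)^{-A}\,\big]\le e^{-(\ln N)^2}. \tag{13}
$$

*In particular, $N(\ln N)^AT(N)\to0$ almost surely and in mean, for every $A$.*

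*Proof.* Take $\nu\ge A+3$ and $r=r_\nu$. By Lemma 2, the neighborhood in the hypothesis contains a resonator. By Eq. (12), a block of the corresponding fixed length $n$ satisfies

$$
\Pr[T\le\varepsilon]\ge a\,\varepsilon\ln^\nu(1/\varepsilon)\quad\text{for small }\varepsilon. \tag{14}
$$

The chain contains $\lfloor N/(n+1)\rfloor$ independent blocks of this length. Equation (3) gives

$$
\Pr[T(N)>\varepsilon]\le\exp\!\big[-aN\varepsilon\ln^\nu(1/\varepsilon)\big]. \tag{15}
$$

The choice $\varepsilon=N^{-1}(\ln N)^{-A}$ proves Eq. (13). Applied with $A+1$ in place of $A$, it gives almost sure convergence by the Borel–Cantelli lemma, and convergence in mean because $T\le1$. ∎

## III. Static Random Systems

We now return to the gates and verify the hypothesis of Theorem 1.

**Walls.** Let $p$ be odd and $q_0\equiv2\pmod4$, both positive. Consider an infinite chain with all advances equal to $p/q_0$. Whatever path a particle takes, its $m$th collision occurs at phase $\phi+mp/q_0$.

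Collisions $m$ and $m+q_0/2$ differ in phase by $1/2$, so exactly one of them is a reflection. Any $q_0$ successive collisions thus contain $q_0/2$ reflections, an odd number. The direction is reversed after every $q_0$ flights, so the motion has period $2q_0$ and spans at most $q_0$ cells. Hence $q_0+1$ such cells form a wall $w$.

**Compatibility with the disorder.** Let $d>0$. Equation (1) gives

$$
\sum_{i\le k}(\tau_i-1/v)=\frac dv\,(\xi_{k+1}-\xi_1).
$$

Restricting to $\xi_1\in(1/4,3/4)$ shows that the density of $(\tau_1,\dots,\tau_n)$ is bounded below wherever all these partial sums are smaller than $d/(4v)$ in modulus. If $c>0$, the same argument bounds the joint density of the differences $\delta_k-\delta_{k+1}$ from below near zero.

Take $u=(1/v,\dots,1/v)$. The partial sums for $(w,u,w)$ have modulus at most

$$
2(q_0+1)\,\big|p/q_0-1/v\big|\le 3\,|pv-q_0|/v .
$$

Theorem 1 therefore applies if $p$ and $q_0$ can be chosen with

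$$
|pv-q_0|<d/12. \tag{16}
$$

For irrational $v$, the numbers $pv$ with $p$ odd are dense modulo 4, so this is possible. For rational $v$ with reduced denominator $b$, they form a coset of a subgroup of $\mathbb R/4\mathbb Z$ of order at least $b$. One of them lies within $2/b$ of 2, and Eq. (16) holds if $b>24/d$.

**Positivity.** Finite chains nevertheless conduct. Close the two ends by mirrors, at independent uniformly distributed flight times $\tau_0$ and $\tau_N$. In space-time, with time taken modulo one, the motion is a billiard in a cylinder with parallel slits. It unfolds to a straight-line flow on a connected compact translation surface, whose singular points are the switching events of the gates.

We use the classical theorem that if no trajectory of such a flow joins two singular points, equal or distinct, then every infinite trajectory is dense [15]. A joining trajectory would require

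$$
\sum_k n_k\tau_k+\delta_i-\delta_l\in\tfrac12\mathbb Z
$$

for some integers $n_k\ge0$, not all zero. The $\tau_k$ have a joint density and are independent of the phases, so this has probability zero. Almost surely, then, a regular trajectory runs from one mirror to the other. So do its neighbors, and $T(N;v)>0$.

Together with Eq. (5), this proves our main result.

**Theorem 2.** *In the SRS of Eq. (1), let $0<d\le1$ and $0\le c\le1$. Let $v>0$ be any speed that is not a fraction with denominator at most $24/d$. Then almost surely $\kappa_N>0$ for all $N$, and for every $A>0$*

$$
(\ln N)^A\,\kappa_N\longrightarrow0 \tag{17}
$$

*almost surely and in mean.*

Some speeds must be excluded. If $1/v$ is an integer and $c+d/v<1/2$, the local phases met by an unreflected particle stay in an interval of length $c+d/v$. Then $T(N;v)\ge\frac12-c-d/v$ for all $N$.

There are no exceptional speeds if the spacings, rather than the displacements, are independent and identically distributed, with a density bounded below on some interval. The fractions $p/q_0$ are dense, so we can take all advances in $w$ and $u$ equal to one of them lying inside the corresponding interval of flight times.

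**Maxwellian baths.** Let the gates form a Poisson process of unit density, with phases as in Eq. (1). Take $P_i(v)=(v/\Theta_i)e^{-v^2/2\Theta_i}$ and any uniformly bounded injection rates. Equation (17) holds in this case too.

To see this, note that $\tau_k$ modulo one has density at least $v/(e^v-1)\ge e^{-v}$. Comparison with uniformly distributed flight times gives Eqs. (14) and (15) with $a$ replaced by $ae^{-nv}$, where $a$, $n$ and the range of $\varepsilon$ do not depend on $v$.

Integrate Eq. (15) over $\varepsilon\le N^{-1/2}$, and bound the remaining tail by its value at $N^{-1/2}$. Using $e^{-x}\le2/x^2$, we obtain

$$
\langle T(N;v)\rangle\le\frac{C_\nu\,e^{2nv}}{N(\ln N)^\nu}.
$$

The factor $e^{2nv}$ is integrable against the Maxwellians. Hence $H_N=\int v^2(P_1+P_2)\,T(N;v)\,dv$ has mean $O(N^{-1}\ln^{-\nu}N)$ for every $\nu$. By Eq. (4), $|J|$ is at most a constant times $H_N$, which gives convergence in mean. Since $H_N$ is nonincreasing by Eq. (3), Markov's inequality and the Borel–Cantelli lemma along $N=2^m$ give almost sure convergence.

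**An explicit rate at strong disorder.** For the gates, a simple resonator with $q=4$ and $r$ core cells is the symmetric block

$$
\theta^0=(\tfrac12,\tfrac14,\dots,\tfrac14,\tfrac12).
$$

The open channels are 0 and 1. An end cell returns a particle to the core in the same channel. In either direction, a core cell transmits channel 0 into channel 1 in one flight, and channel 1 into channel 0 in three flights. This accounts for all eight of its lattice flights. There are thus two orbits, both with $m_e=2$ in the core and $m_e=1$ in the end cells.

Repeat the proof of Lemma 3 with $j=1$. Let $s$ and the core coordinates of $\beta$ range over $(0,1/(64r))$. Let all but one of the end coordinates range over $(0,1/32)$. The last one is determined by Eq. (6) and lies in $(0,1/4)$. This gives

$$
f_{r+2}(\varepsilon)\ge2^{-18}(128r)^{-2r}\int_0^{1/(64r)}f_r(\varepsilon/s)\,ds .
$$

Iterate $k\ge2$ times from $r=1$, and put $\ell=1/(128k)$. For $\varepsilon\le\ell^k$, the set $\{s\in(0,\ell)^k:s_1\cdots s_k\le\varepsilon\}$ has volume at least $\varepsilon\ln^{k-1}(\ell^k/\varepsilon)/(k-1)!$. So there is an absolute constant $C_0\ge1$ with

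$$
f_{2k+1}(\varepsilon)\ge e^{-C_0k^2\ln k}\,\varepsilon\ln^{k-1}(1/\varepsilon),\qquad\varepsilon\le\ell^{2k}. \tag{18}
$$

Now let $d\ge v$ and $c\in\{0,1\}$. Each $x_k/v$ modulo one has density at least $1/2$, so a block of $n$ cells satisfies $\Pr[T\le\varepsilon]\ge2^{-n}f_n(\varepsilon)$. Choose

$$
L=\ln\ln N,\qquad k=\lfloor L/(2C_0\ln L)\rfloor,\qquad \varepsilon=e^{-kL/4}/N .
$$

Divide the chain into independent blocks of $2k+1$ cells. By Eq. (18), the expected number of them with $T\le\varepsilon$ is at least $\exp[kL/4-L-O(k)]$, which exceeds $(\ln N)^2$ for large $N$. As in Theorem 1, almost surely for all large $N$,

$$
\kappa_N\le\exp\!\Big[-a\,\frac{(\ln\ln N)^2}{\ln\ln\ln N}\Big], \tag{19}
$$

with an absolute constant $a>0$.

## IV. Discussions and Conclusion

We have shown that static positional disorder does not give Fourier's law in the gate model, however weak or strong it is, for all speeds outside a discrete set. Every finite sample conducts almost surely, but the conductivity tends to zero. For random positions, a current decaying faster than $1/N$ is therefore a true asymptotic property. The reasoning of Ref. [4], from random scatterers through loss of correlation to normal conduction, misses the rare short blocks that limit the current.

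The effect also occurs in ordinary polygonal billiards. Take a straight channel of width $1/2$, with thin perpendicular baffles of height $1/4$ on one side. Unfolding the transverse coordinate gives the gate model with $c=0$, the slope of the trajectory playing the role of $1/v$. The conclusion of Theorem 2 for $N\,T(N)$ applies directly. If the baffles block any rational fraction of the width in $[1/2,1)$, a single cell with advance $1/2$ is a wall. For Poisson spacings, Theorem 1 then gives $N\,T(N)\to0$ at every finite nonzero slope. Thus static disorder is not a general substitute for chaos, although our results do not cover the triangular scatterers of Ref. [3].

Two questions remain open. Pure phase disorder, $d=0$, is not covered, because the factor $s$ in Eq. (6) depends only on the flight times. We also have no quantitative lower bound on $T(N)$, so the exact decay rate is unknown, and our result does not establish the exponent 1.19. At weak disorder the constants produced by Lemma 2 can be very small, and the decay of $\kappa_N$ may become visible only in very long chains.
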